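\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\SForb}{S-Forb}
\DeclareMathOperator{\lvl}{lvl}

\title{\bf An asymptotically optimal chromatic bound for unbalanced cycles with two blocks in strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C(k,\ell)$, with $k\geq \ell$, be the oriented cycle with two blocks of lengths $k$ and $\ell$. Cohen, Havet, Lochet and Nisse showed that strongly connected digraphs with no subdivision of $C(k,\ell)$ have chromatic number $O(k^4)$, and Kim, Kim, Ma and Park lowered this to $O(k^2)$. We prove the bound $k+O(\sqrt{k\ell}+\ell\log \ell)$. No bound smaller than $k+\ell-1$ is possible, so ours is asymptotically optimal whenever $\ell=o(k/\log k)$.
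\end{abstract}

\section{Introduction}

How large must the chromatic number of a digraph be in order to force a long cycle with a given orientation? Here the {\it chromatic number} $\chi(D)$ of a digraph $D$ is that of its underlying graph. Without a further hypothesis no value is large enough: Cohen, Havet, Lochet and Nisse~\cite{CHLN} constructed, for each oriented cycle $C$, digraphs of arbitrarily large chromatic number with no subdivision of $C$. For strongly connected ({\it strong}) digraphs the situation is different, and for directed cycles the exact answer is known.

Following~\cite{CHLN}, we write ${\cal S}$ for the class of strong digraphs, $\SForb(F)$ for the class of digraphs with no subdivision of $F$ as a subdigraph, and $\chi({\cal D})$ for the supremum of the chromatic numbers in a class ${\cal D}$. Let $\vec{C}_k$ be the directed cycle of length $k$.

\begin{theorem}[Bondy~\cite{Bon76}]
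$\chi(\SForb(\vec{C}_k)\cap {\cal S})=k-1$.
\end{theorem}

The next case is that of the {\it cycle with two blocks} $C(k,\ell)$. It consists of two internally disjoint directed paths, of lengths $k$ and $\ell$, with the same initial vertex and the same terminal vertex. It has $k+\ell$ vertices, so the complete digraph of order $k+\ell-1$ shows that
\begin{equation}\label{eq:lower}
\chi(\SForb(C(k,\ell))\cap {\cal S})\geq k+\ell-1 .
\end{equation}

\begin{problem}[Addario-Berry, Havet and Thomass\'e~\cite{AHT07}]\label{prob:AHT}
Does equality hold in~\eqref{eq:lower} when $k+\ell\geq 4$?
\end{problem}

The first general upper bound was of degree four.

\begin{theorem}[Cohen et al.~\cite{CHLN}]\label{thm:CHLN}
If $k\geq \ell\geq 2$ and $k\geq 3$, then
$$\chi(\SForb(C(k,\ell))\cap {\cal S})\leq (k+\ell-2)(k+\ell-3)(2\ell+2)(k+\ell+1).$$
\end{theorem}

For $\ell=1$, the same paper gives the bound $\max\{k+1,2k-4\}$. Theorem~\ref{thm:CHLN} was then improved to a quadratic bound.

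\begin{theorem}[Kim, Kim, Ma and Park~\cite{KKMP}]
If $k\geq \ell\geq 1$ and $k\geq 2$, then
$$\chi(\SForb(C(k,\ell))\cap {\cal S})\leq 2(2k-3)(k+2\ell-1).$$
\end{theorem}

Sharp results are available for digraphs with a Hamiltonian directed cycle. For these, Kim et al.~\cite{KKMP} proved the bound $k+\ell$, and exhibited a tournament of order $5$ which answers Problem~\ref{prob:AHT} negatively for $C(4,1)$. Zheng, Lu, Wang and Chen~\cite{ZLWC} obtained the bound $k+\ell-1$ when $k+\ell\geq 6$. Both proofs find a vertex of small degree. This cannot work in all strong digraphs. Indeed, orient $K_{n,n}$ from one side $A$ to the other side $B$, and add a vertex with arcs from all of $B$ and to all of $A$. The resulting digraph is strong, has minimum degree $n+1$, and has no directed path of length $5$.

In this paper we prove a bound for all strong digraphs in which the longer block has the optimal coefficient $1$.

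\begin{theorem}\label{thm:main}
If $k\geq \ell\geq 1$ and $k\geq 2$, then
$$\chi(\SForb(C(k,\ell))\cap {\cal S})\leq k+4\sqrt{k\ell}+5(\ell+1)(\log_2\ell+8).$$
\end{theorem}

Together with~\eqref{eq:lower}, this shows that the value proposed in Problem~\ref{prob:AHT} is asymptotically correct as soon as one block is shorter than the other by more than a logarithmic factor.

\begin{corollary}\label{cor:asymp}
If $k\to\infty$ and $\ell=o(k/\log k)$, then
$$\chi(\SForb(C(k,\ell))\cap {\cal S})=(1+o(1))(k+\ell).$$
For fixed $\ell$, this chromatic number is $k+O(\sqrt{k})$.
\end{corollary}

Even for $\ell=1$, the bound of~\cite{CHLN} is about twice this value. We do not settle Problem~\ref{prob:AHT} itself, and when $\ell$ has the same order as $k$, Theorem~\ref{thm:main} gives only $O(k\log k)$.

\medskip

The bounds of~\cite{CHLN,KKMP} are products of several chromatic numbers. To keep the coefficient $1$, we split the vertex set instead, so that the chromatic numbers add up. We take a spanning out-tree and colour by level, modulo a number slightly larger than $k$, all vertices with no neighbour far above them. Each remaining vertex comes with a long directed path of the tree and an arc that bypasses it. This already provides a block of length $k$, and so suitable sets of such vertices need only $\ell+1$ colours (Lemma~\ref{lem:cut}). We then show that few palettes of this size suffice.

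Several ingredients come from earlier work. Out-trees of maximal depth, with colourings by level modulo an integer, were used for paths with two blocks by El Sahili and Kouider~\cite{EK07} and by Addario-Berry et al.~\cite{AHT07}. Lemma~\ref{lem:cut} adapts their argument. Al-Mniny and Ghazal~\cite{AG20} applied such trees to cycles with two blocks. Closing a path through a common ancestor, and passing from non-crossing chords to outerplanarity, both appear in~\cite{CHLN}. Proposition~\ref{prop:close} is a form of the crossing lemma of~\cite{KKMP}, see also~\cite{ZLWC}.

\section{Definitions}

Terminology not given here can be found in~\cite{BoMu08}. Digraphs are finite and have neither loops nor parallel arcs. Opposite arcs are allowed. Two vertices are {\it adjacent} if an arc joins them, in either direction. When the digraph $D$ is clear and $X\subseteq V(D)$, we write $\chi(X)$ for $\chi(D[X])$. Note that $\chi(X\cup Y)\leq \chi(X)+\chi(Y)$.

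A {\it dipath} is a directed path, and its {\it length} is its number of arcs. If $x$ precedes $y$ on a dipath $P$, or $x=y$, then $P[x,y]$ is the subdipath from $x$ to $y$, and $P]x,y]$ is $P[x,y]-x$. The concatenation of two dipaths $P$ and $Q$ is written $P\odot Q$. A subdivision of $C(k,\ell)$ is thus the union of two internally disjoint dipaths with the same initial vertex and the same terminal vertex, of lengths at least $k$ and at least $\ell$.

\begin{proposition}\label{prop:close}
Let $P_1$ and $P_2$ be dipaths of a digraph $D$, of lengths at least $k$ and at least $\ell$, whose terminal vertices are adjacent. Assume that either
\begin{itemize}
\item[(i)] $P_1$ and $P_2$ have the same initial vertex and no other common vertex, or
\item[(ii)] $P_1$ and $P_2$ are disjoint and their initial vertices are adjacent.
\end{itemize}
Then $D$ contains a subdivision of $C(k,\ell)$.
\end{proposition}
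\begin{proof}
In case (ii), an arc between the initial vertices extends one of the dipaths backwards, and we are then in case (i). In case (i), an arc between the terminal vertices extends one of the dipaths forwards, which gives the subdivision.
\end{proof}

\section{Cycles with two blocks in strong digraphs}

Throughout this section, $k\geq \ell\geq 1$, $k\geq 2$, and $D$ is a digraph in $\SForb(C(k,\ell))\cap {\cal S}$.

\subsection{Definitions and tools}

\subsubsection{Levelling}

Fix a vertex $r$. As $D$ is strong, it has a spanning out-tree with root $r$. In such a tree $T$, the {\it ancestors} of a vertex $v$ are the vertices of the $(r,v)$-dipath, including $v$, and $v$ is a {\it descendant} of each of them. The {\it level} $\lvl(v)$ is the length of this dipath. If $u$ is an ancestor of $v$, then $T[u,v]$ is the $(u,v)$-dipath of $T$. For any two vertices $u$ and $v$, we denote by $u\wedge v$ their common ancestor of largest level.

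From now on, $T$ is a spanning out-tree with root $r$ that maximizes the sum of the levels. An arc $uv$ of $D$ is {\it descending} if $\lvl(v)>\lvl(u)$, and it is a {\it back arc} if $v$ is an ancestor of $u$. A dipath is {\it descending} if all its arcs are. The concatenation of descending dipaths is again a descending dipath.

\begin{proposition}\label{prop:final}
Every arc of $D$ is descending or is a back arc.
\end{proposition}
\begin{proof}
Suppose that $uv$ is neither. Then $v\neq r$, and replacing the arc of $T$ entering $v$ by $uv$ gives another spanning out-tree. The levels of the descendants of $v$ increase and the other levels are unchanged. This contradicts the choice of $T$.
\end{proof}

In particular, adjacent vertices have different levels. If $u$ and $v$ are adjacent and $\lvl(u)<\lvl(v)$, we call $u$ an {\it upper neighbour} of $v$. In this case, $uv$ is an arc or $vu$ is a back arc. Hence $(u,v)$ or $T[u,v]$ is a descending $(u,v)$-dipath in $D$.

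\begin{proposition}\label{prop:lca}
If $u$ is an upper neighbour of $v$, then $\lvl(u)-\lvl(u\wedge v)<k$.
\end{proposition}
\begin{proof}
Let $z=u\wedge v$. If $\lvl(u)-\lvl(z)\geq k$, then $T[z,u]$ and $T[z,v]$ both have length at least $k$, contrary to Proposition~\ref{prop:close}(i).
\end{proof}

We shall also measure levels by counting only some of the vertices. A {\it height} is a function of the form $\mu(v)=|W\cap V(T]r,v])|$, where $W\subseteq V(D)$. For example, $\lvl$ is a height. If $\mu$ is a height and $z$ is an ancestor of $v$, then
\begin{equation}\label{eq:height}
0\leq \mu(v)-\mu(z)\leq \lvl(v)-\lvl(z).
\end{equation}
The {\it $\mu$-span} of a vertex $v\neq r$ is
$$\spa_\mu(v)=\max\{\mu(v)-\mu(u)\mid u \mbox{ is an upper neighbour of } v\},$$
and we set $\spa_\mu(r)=0$.

\begin{proposition}\label{prop:diff}
Let $\mu$ be a height and let $L\geq k$. If $u$ and $v$ are adjacent and both have $\mu$-span less than $L$, then $|\mu(u)-\mu(v)|<L$.
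\end{proposition}
\begin{proof}
We may assume that $u$ is an upper neighbour of $v$, so $\mu(v)-\mu(u)<L$. By~\eqref{eq:height} and Proposition~\ref{prop:lca}, we also have $\mu(u)-\mu(v)\leq \mu(u)-\mu(u\wedge v)<k$.
\end{proof}

\subsubsection{Colouring vertices with large span}

The number of colours in the next lemma does not depend on $k$.

\begin{lemma}\label{lem:cut}
Let $\mu$ be a height and let $H\subseteq V(D)$. Assume that each $x\in H$ has an upper neighbour $a$ such that $\mu(a)\leq \mu(w)-k$ for all $w\in H$. Then $\chi(H)\leq \ell+1$.
\end{lemma}
\begin{proof}
For $v\in V(D)$, let $f(v)$ be the largest number of vertices of $H$ on a descending dipath with terminal vertex $v$. Consider $w,y\in H$ such that $w$ is an upper neighbour of $y$. There is a descending $(w,y)$-dipath, so $f(y)>f(w)$. We show that $f(y)-f(w)\leq \ell$. It follows that $f$ modulo $\ell+1$ is a proper colouring of $D[H]$.

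Suppose that $f(y)-f(w)\geq \ell+1$. Take a descending dipath ending in $y$ with $f(y)$ vertices in $H$. Let $x$ be the $(f(w)+1)$-th of these vertices, and let $P$ be the subdipath from $x$ to $y$. Then $P$ contains at least $\ell+1$ vertices of $H$, so its length is at least $\ell$. Every vertex $v$ of $P$ satisfies $f(v)>f(w)$, whereas every ancestor $v$ of $w$ satisfies $f(v)\leq f(w)$. Thus $P$ contains no ancestor of $w$.

Let $a$ be the upper neighbour of $x$ given by the hypothesis, and let $z=a\wedge w$. By~\eqref{eq:height}, the length of $T[z,w]$ is at least $\mu(w)-\mu(z)\geq \mu(w)-\mu(a)\geq k$.

If $z=a$, then $T[a,w]$ and $P$ contradict Proposition~\ref{prop:close}(ii). Hence $a$ is not an ancestor of $w$, and neither is any descendant of $a$. Let $Q$ be $(a,x)$ if $ax$ is an arc, and $T[a,x]$ otherwise. Then $T[z,a]\odot Q\odot P$ is a descending dipath, and $z$ is the only ancestor of $w$ on it. This dipath and $T[z,w]$ contradict Proposition~\ref{prop:close}(i).
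\end{proof}

\begin{corollary}\label{cor:bands}
Let $\mu$ be a height, let $s$ and $t$ be positive integers, and let $H$ be a set of vertices with $\mu$-span at least $k+t$.
\begin{itemize}
\item[(i)] For every $i$, the set $H_i=\{v\in H\mid \lfloor \mu(v)/t\rfloor=i\}$ satisfies $\chi(H_i)\leq \ell+1$.
\item[(ii)] If $|\mu(u)-\mu(v)|\leq st$ for all adjacent $u,v\in H$, then $\chi(H)\leq (s+1)(\ell+1)$.
\end{itemize}
\end{corollary}
\begin{proof}
Each $x\in H_i$ has an upper neighbour $a$ with $\mu(a)\leq \mu(x)-k-t$, and $\mu(x)-t<\mu(w)$ for all $w\in H_i$. So (i) follows from Lemma~\ref{lem:cut}. Under the hypothesis of (ii), no arc joins $H_i$ and $H_j$ when $|i-j|>s$. We may therefore use the same $\ell+1$ colours on all sets $H_i$ whose indices are congruent modulo $s+1$.
\end{proof}

Next we treat subtrees of $T$ that stay close to a single dipath. Here the spans may be arbitrarily large.

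\begin{lemma}\label{lem:piece}
Let $T'$ be a subtree of $T$ and let $P$ be a dipath of $T'$ starting at the root of $T'$. Assume that every vertex $v$ of $T'$ has an ancestor $b$ on $P$ with $\lvl(v)-\lvl(b)<3k$. If $H$ is a set of vertices of $T'$ with $\lvl$-span at least $2k$, then $\chi(H)\leq 11(\ell+1)$.
\end{lemma}
\begin{proof}
Let $S=V(T')\setminus V(P)$. We colour $H\cap V(P)$ and $H\cap S$ separately.

\begin{claim}\label{claim:path}
$\chi(H\cap V(P))\leq 6(\ell+1)$.
\end{claim}
\begin{subproof}
Let $H_i=\{v\in H\cap V(P)\mid \lfloor \lvl(v)/k\rfloor=i\}$. By Corollary~\ref{cor:bands}(i), $\chi(H_i)\leq \ell+1$. Let $G$ be the graph whose vertices are the even indices $i$ with $H_i\neq\emptyset$, two distinct indices $i$ and $j$ being joined when some arc joins $H_i$ and $H_j$.

Suppose that $G$ has edges $i_1i_3$ and $i_2i_4$ with $i_1<i_2<i_3<i_4$. Choose $v_j\in H_{i_j}$, for $1\leq j\leq 4$, so that $v_1$ is adjacent to $v_3$ and $v_2$ is adjacent to $v_4$. The dipaths $P[v_1,v_2]$ and $P[v_3,v_4]$ are disjoint. Both have length greater than $k$, because the indices are even. This contradicts Proposition~\ref{prop:close}(ii).

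Consequently, if we place the vertices of $G$ in increasing order on a circle, no two edges cross. So $G$ is outerplanar, and hence $3$-colourable. Taking a palette of size $\ell+1$ for each colour of $G$, we colour the sets $H_i$ of even index with $3(\ell+1)$ colours. The same argument applies to the odd indices.
\end{subproof}

\begin{claim}\label{claim:side}
$\chi(H\cap S)\leq 5(\ell+1)$.
\end{claim}
\begin{subproof}
For $v\in S$, let $g(v)$ be the largest order of a descending dipath of $D[S]$ with terminal vertex $v$. Consider $w,y\in S$ such that $w$ is an upper neighbour of $y$. No descendant of $w$ lies on $P$, so $(w,y)$ or $T[w,y]$ is a descending dipath in $D[S]$. Thus $g(y)>g(w)$. In particular, $g$ properly colours the set $\{v\in S\mid g(v)\leq \ell\}$ with $\ell$ colours.

Now suppose that $g(w)>\ell$ and $\lvl(y)-\lvl(w)\geq 3k$. Let $R$ be a descending $(x,w)$-dipath in $D[S]$ of length at least $\ell$. By hypothesis, $y$ has an ancestor on $P$ of level greater than $\lvl(w)$. Hence every ancestor of $y$ in $S$ has level greater than $\lvl(w)$, and so $R$ contains no ancestor of $y$. Let $z=x\wedge y$. The dipath $T[z,y]$ has length at least $3k$ and meets the dipath $T[z,x]\odot R$ only in $z$. This contradicts Proposition~\ref{prop:close}(i).

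Therefore, in the set $H'=\{v\in H\cap S\mid g(v)>\ell\}$, the levels of adjacent vertices differ by less than $3k$. Corollary~\ref{cor:bands}(ii), with $t=k$ and $s=3$, gives $\chi(H')\leq 4(\ell+1)$. So $\chi(H\cap S)\leq \ell+4(\ell+1)$.
\end{subproof}

The lemma follows by adding the bounds of Claims~\ref{claim:path} and~\ref{claim:side}.
\end{proof}

\subsubsection{Covered vertices}

The $\lvl$-spans are not bounded in terms of $k$ and $\ell$. We now define a height whose spans are bounded, and which cuts $T$ into subtrees as in Lemma~\ref{lem:piece}.

A vertex $v$ is {\it covered} if there is a back arc $xa$ such that $v$ lies on $T[a,x]$ and
$$\lvl(a)\leq \lvl(v)-3k \qquad\mbox{and}\qquad \lvl(x)\geq \lvl(v)+k .$$
Let $\nu(v)$ be the number of uncovered vertices on $T]r,v]$. Then $\nu$ is a height.

\begin{lemma}\label{lem:branch}
Let $v$ and $v'$ be covered vertices, neither being an ancestor of the other, and let $z=v\wedge v'$. Then $\max\{\nu(v),\nu(v')\}\geq \nu(z)+3k-1$.
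\end{lemma}
\begin{proof}
Since $\nu$ does not decrease along $T$, we may assume that $v$ is the only covered vertex of $T]z,v]$, and that $v'$ is the only covered vertex of $T]z,v']$. Then $\nu(v)-\nu(z)=\lvl(v)-\lvl(z)-1$, and similarly for $v'$. So if the conclusion fails, then $\lvl(v)$ and $\lvl(v')$ are both less than $\lvl(z)+3k$.

Let $xa$ and $x'a'$ be back arcs witnessing that $v$ and $v'$ are covered. The levels of $a$ and $a'$ are less than $\lvl(z)$, so both are ancestors of $z$ distinct from $z$. By symmetry, assume that $a$ is an ancestor of $a'$. Then
$$T[z,x]\odot (x,a)\odot T[a,a'] \qquad\mbox{and}\qquad T[z,x']\odot (x',a')$$
are internally disjoint $(z,a')$-dipaths of length greater than $k$, a contradiction.
\end{proof}

Apart from the existence of $T$, the following lemma is the only place where strong connectivity is used.

\begin{lemma}\label{lem:span}
Every vertex has $\nu$-span less than $6k\ell$.
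\end{lemma}
\begin{proof}
Let $w$ be an upper neighbour of $y$, and let $z=w\wedge y$. As $\nu(w)\geq \nu(z)$, it is enough to prove that $T]z,y]$ has fewer than $6k\ell$ uncovered vertices. Call a vertex $v$ of $T]z,y]$ {\it central} if
$$\lvl(w)+4k\leq \lvl(v)\leq \lvl(y)-k .$$
By Proposition~\ref{prop:lca}, fewer than $6k$ vertices of $T]z,y]$ are not central. If $yw$ is a back arc, then all central vertices are covered and we are done. So assume that $wy$ is an arc.

Since $D$ is strong, it contains a $(y,r)$-dipath $Q$. A {\it record} is a vertex of $Q$ whose level is smaller than the levels of all earlier vertices of $Q$. In particular, $y$ is a record.

\begin{claim}\label{claim:few}
At most $\ell-1$ records have level at least $\lvl(w)+k$.
\end{claim}
\begin{subproof}
Suppose not, and let $c$ be the $\ell$-th record along $Q$. Then $\lvl(c)\geq \lvl(w)+k$. The dipath $Q[y,c]$ has length at least $\ell-1$, and all its vertices except $c$ have level greater than $\lvl(c)$. Hence $Q[y,c]$ contains no ancestor of $w$, and no ancestor of $c$ other than $c$. Let $z'=w\wedge c$. Then
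$$T[z',c] \qquad\mbox{and}\qquad T[z',w]\odot (w,y)\odot Q[y,c]$$
are internally disjoint $(z',c)$-dipaths of lengths at least $k$ and at least $\ell$, a contradiction.
\end{subproof}

\begin{claim}\label{claim:near}
For each uncovered central vertex $v$, there is a record $c$ such that $\lvl(v)-3k<\lvl(c)<\lvl(v)+k$.
\end{claim}
\begin{subproof}
Let $c$ be the first vertex of $Q$ with level less than $\lvl(v)+k$. It exists because $Q$ ends in $r$, it is a record, and it is not $y$ because $v$ is central. Let $x$ be its predecessor on $Q$.

All vertices of $Q[y,x]$ are descendants of $v$. Indeed, $y$ is one. Moreover, two consecutive vertices $u,u'$ of $Q[y,x]$ have level at least $\lvl(v)+k$, so $\lvl(u\wedge u')>\lvl(v)$ by Proposition~\ref{prop:lca}. Thus, if $u$ is a descendant of $v$, then so are $u\wedge u'$ and $u'$.

The arc $xc$ is not descending, so it is a back arc by Proposition~\ref{prop:final}. If $\lvl(c)\leq \lvl(v)-3k$, then $v$ lies on $T[c,x]$ and this arc shows that $v$ is covered. Hence $\lvl(c)>\lvl(v)-3k$.
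\end{subproof}

Each record given by Claim~\ref{claim:near} has level greater than $\lvl(w)+k$, so by Claim~\ref{claim:few} there are at most $\ell-1$ of them. The central vertices have distinct levels, so each record is obtained from fewer than $4k$ of them. Altogether, $T]z,y]$ has fewer than $6k+4k(\ell-1)\leq 6k\ell$ uncovered vertices.
\end{proof}

\subsection{General upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\setcounter{claim}{0}
\renewcommand{\theclaim}{\ref{thm:main}.\arabic{claim}}
Set $t=\big\lceil \sqrt{2k(\ell+1)}\,\big\rceil$, and consider the following sets of vertices.
\begin{eqnarray*}
V_1 & = & \{v \mid \spa_{\lvl}(v)<k+t\};\\
V_2 & = & \{v \mid k+t\leq \spa_{\lvl}(v)<2k\};\\
V_3 & = & \{v \mid \spa_{\nu}(v)\geq 2k\};\\
V_4 & = & \{v \mid \spa_{\lvl}(v)\geq 2k \mbox{ and } \spa_{\nu}(v)<2k\}.
\end{eqnarray*}
A vertex with $\lvl$-span less than $2k$ lies in $V_1\cup V_2$, and every other vertex lies in $V_3\cup V_4$. So these sets cover $V(D)$.

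\begin{claim}\label{claim:V1}
$\chi(V_1)\leq k+t$.
\end{claim}
\begin{subproof}
The levels of two adjacent vertices of $V_1$ are distinct and differ by less than $k+t$. So $\lvl$ modulo $k+t$ is a proper colouring of $D[V_1]$.
\end{subproof}

\begin{claim}\label{claim:V2}
$\chi(V_2)\leq (2k/t+2)(\ell+1)$.
\end{claim}
\begin{subproof}
The levels of two adjacent vertices of $V_2$ differ by less than $2k$. Apply Corollary~\ref{cor:bands}(ii) with $\mu=\lvl$ and $s=\lceil 2k/t\rceil$.
\end{subproof}

\begin{claim}\label{claim:V3}
$\chi(V_3)\leq 5(\ell+1)(\log_2\ell+3)$.
\end{claim}
\begin{subproof}
For $i\geq 1$, let $W_i=\{v\mid 2^ik\leq \spa_\nu(v)<2^{i+1}k\}$. These sets partition $V_3$. By Lemma~\ref{lem:span}, $W_i$ is empty unless $2^i<6\ell$, so at most $\log_2\ell+3$ of them are nonempty.

Set $t_i=2^{i-1}k$. Every vertex of $W_i$ has $\nu$-span at least $2t_i\geq k+t_i$. By Proposition~\ref{prop:diff}, the values of $\nu$ on two adjacent vertices of $W_i$ differ by less than $4t_i$. Corollary~\ref{cor:bands}(ii), with $\mu=\nu$, with $t_i$ in place of $t$ and with $s=4$, gives $\chi(W_i)\leq 5(\ell+1)$.
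\end{subproof}

\begin{claim}\label{claim:V4}
$\chi(V_4)\leq 22(\ell+1)$.
\end{claim}
\begin{subproof}
For $j\geq 0$, let $B_j=\{v\in V_4\mid 2kj\leq \nu(v)<2k(j+1)\}$. By Proposition~\ref{prop:diff}, no arc joins $B_i$ and $B_j$ when $|i-j|\geq 2$. We can thus use one palette for the even indices and another for the odd ones, and it suffices to prove that $\chi(B_j)\leq 11(\ell+1)$.

Let $F$ be the subforest of $T$ induced by the vertices $v$ with
$$2kj-k<\nu(v)<2k(j+1).$$
If $u,v\in B_j$ are adjacent, then $\nu(u\wedge v)>2kj-k$ by~\eqref{eq:height} and Proposition~\ref{prop:lca}. So $T[u\wedge v,u]$ and $T[u\wedge v,v]$ are contained in $F$, and $u$ and $v$ lie in the same component of $F$. Hence we may colour $B_j\cap V(T')$ independently for each component $T'$ of $F$.

Two values of $\nu$ on $T'$ differ by at most $3k-2$. If $v$ and $v'$ are vertices of $T'$, then so is $v\wedge v'$. By Lemma~\ref{lem:branch}, of any two covered vertices of $T'$, one is therefore an ancestor of the other. So some dipath $P$ of $T'$, starting at the root of $T'$, contains all covered vertices of $T'$.

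Let $v$ be a vertex of $T'$, and let $b$ be its ancestor of largest level on $P$. No vertex of $T]b,v]$ is covered, so $\lvl(v)-\lvl(b)=\nu(v)-\nu(b)<3k$. Lemma~\ref{lem:piece} now gives $\chi(B_j\cap V(T'))\leq 11(\ell+1)$.
\end{subproof}

Adding the bounds of the four claims, we obtain
$$\chi(D)\leq k+t+\frac{2k(\ell+1)}{t}+(\ell+1)(5\log_2\ell+39).$$
By the choice of $t$, and since $\ell+1\leq 2\ell$,
$$t+\frac{2k(\ell+1)}{t}\leq 2\sqrt{2k(\ell+1)}+1\leq 4\sqrt{k\ell}+1 .$$
Therefore $\chi(D)\leq k+4\sqrt{k\ell}+5(\ell+1)(\log_2\ell+8)$.
\end{proof}

\section{Further research}

The two error terms of Theorem~\ref{thm:main} have different origins. The term $\sqrt{k\ell}$ balances the $t$ additional colours spent on $V_1$ against the roughly $2k/t$ palettes spent on $V_2$. The term $\ell\log\ell$ comes from giving each set $W_i$ its own palettes. In both cases, sets to which Lemma~\ref{lem:cut} applies are coloured independently of each other. A way of sharing colours among them would be a step towards the following question.

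\begin{problem}
Is $\chi(\SForb(C(k,\ell))\cap {\cal S})=k+O(\ell)$ for $k\geq \ell$?
\end{problem}

Our argument does not give the right first-order term when the two blocks have comparable lengths. Extending Corollary~\ref{cor:asymp} to this range would establish the asymptotic form of Problem~\ref{prob:AHT} in full.

\begin{problem}
Is $\chi(\SForb(C(k,\ell))\cap {\cal S})=(1+o(1))(k+\ell)$ as $k\to\infty$, uniformly for $1\leq \ell\leq k$?
\end{problem}

\begin{thebibliography}{XX}

\bibitem{AHT07}
L.~Addario-Berry, F.~Havet, and S.~Thomass\'e.
\newblock Paths with two blocks in $n$-chromatic digraphs.
\newblock {\em J. Combin. Theory Ser. B}, 97(4):620--626, 2007.

\bibitem{AG20}
D.~Al-Mniny and S.~Ghazal.
\newblock Remarks on the subdivisions of bispindles and two-blocks cycles in highly chromatic digraphs.
\newblock arXiv:2010.10787, 2020.

\bibitem{Bon76}
J.~A. Bondy.
\newblock Diconnected orientations and a conjecture of Las Vergnas.
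\newblock {\em J. London Math. Soc. (2)}, 14(2):277--282, 1976.

\bibitem{BoMu08}
J.~A. Bondy and U.~S.~R. Murty.
\newblock {\em Graph Theory}, volume 244 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 2008.

\bibitem{CHLN}
N.~Cohen, F.~Havet, W.~Lochet, and N.~Nisse.
\newblock Subdivisions of oriented cycles in digraphs with large chromatic number.
\newblock {\em J. Graph Theory}, 89:439--456, 2018. arXiv:1605.07762.

\bibitem{EK07}
A.~El Sahili and M.~Kouider.
\newblock About paths with two blocks.
\newblock {\em J. Graph Theory}, 55:221--226, 2007.

\bibitem{KKMP}
R.~Kim, S.-J. Kim, J.~Ma, and B.~Park.
\newblock Cycles with two blocks in $k$-chromatic digraphs.
\newblock {\em J. Graph Theory}, 88:592--605, 2018. arXiv:1610.05839.

\bibitem{ZLWC}
R.~Zheng, J.~Lu, X.~Wang, and Y.~Chen.
\newblock Two-block cycles and chromatic number of Hamiltonian digraphs.
\newblock arXiv:2607.08664, 2026.

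\end{thebibliography}
\end{document}
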